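\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Fact}[Lemma]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Lo}{\mathbb L}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\epsilon}{\varepsilon}

\title[Cuspidal edges along light-like boundaries]
{Cuspidal edges along light-like boundaries of space-like hypersurfaces
in the Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cuspidal edge in $\Lo^3$ can have bounded mean curvature only along a
light-like curve. We prove a converse for space-like graphs in every
dimension, assuming only continuity at the edge. If a space-like graph in
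$\Lo^{n+1}$ with bounded mean curvature has a non-degenerate light-like
boundary, then it is of class $C^{1,1/2}$ up to the boundary, and this is
optimal. If the mean curvature is smoothly prescribed, the graph is one
half of a $C^\infty$ generalized cuspidal edge of order four. This
determines the behavior of solutions of the Lorentzian Plateau problem
along such boundaries. For real analytic data, the edge is real analytic
when $n=2$. For every $n\ge3$ this fails, even for a maximal hypersurface
with algebraic boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Let $n\ge2$, and let $(\Lo^{n+1};x,z)$ be the Lorentz-Minkowski space with
metric $|dx|^2-dz^2$, where $x\in\R^n$. A $C^2$-function $u$ on a domain of
$\R^n$ is called {\it space-like} if $|Du|<1$. The mean curvature $H$ of
its graph is given by
\begin{equation}\label{eq:H}
\operatorname{div}\frac{Du}{\sqrt{1-|Du|^2}}=nH .
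\end{equation}

\begin{Definition}
Let $\Sigma$ be an $(n-1)$-manifold. A $C^\infty$-map
$f:\Sigma\times(-\delta,\delta)\to\Lo^{n+1}$ is a {\it generalized cuspidal
edge} if $f(\cdot,0)$ is an embedding, $f_t(p,0)=0$, and $f_{tt}(p,0)$ is
nowhere tangent to $\Gamma:=f(\Sigma\times\{0\})$. Its {\it order} at $p$
is the order of vanishing in $t$ of the determinant of the first
fundamental form. We call $p$ a {\it cuspidal edge singular point} if the
germ of $f$ at $(p,0)$ becomes $(p,t)\mapsto(p,t^2,t^3)$ in suitable
coordinates of the source and the target.
\end{Definition}

For $n=2$, these maps were studied by Fukui, Kinoshita, Pei, Umehara and Yu
\cite{FKPUY}. They showed that a cuspidal edge with bounded mean curvature
has light-like $\Gamma$, and that edges of order four share the main
properties of the edges on maxfaces \cite{UY}. There, as in the theory of
maxfaces, a smooth parametrization across the singular set is given in
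advance. This leaves two questions:
\begin{itemize}
\item Is the cuspidal shape forced? That is, must a space-like
hypersurface of bounded mean curvature which ends on a light-like $\Gamma$
look like an edge of order four?
\item Bartnik and Simon \cite{BS} solved the Dirichlet problem for
\eqref{eq:H} with rough boundary values, which may be light-like. Their
boundary regularity theorem \cite[Theorem 3.6]{BS} requires uniformly
space-like data. How do the solutions behave along a light-like part of the
boundary, where \eqref{eq:H} loses its ellipticity?
\end{itemize}
We answer both questions, in all dimensions, when the null curves of
$\Gamma$ have non-vanishing curvature.

A smooth light-like submanifold $\Gamma$ of codimension two is locally the
graph of a function $\varphi$ with $|\nabla\varphi|=1$ on a hypersurface
$\Sigma\subset\R^n$. Let $\mb n$ be a unit normal vector field of $\Sigma$,
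and set
$$
\mb e:=\nabla\varphi,\qquad \kappa:=d\mb n(\mb e)\cdot\mb e .
$$
The integral curves of $\mb e$ are geodesics of $\Sigma$ with acceleration
$-\kappa\mb n$. They are the projections of the null curves of $\Gamma$.

\begin{Definition}
We call $\Gamma$ {\it non-degenerate} if $\kappa$ has no zeros. A
space-like function $u$ {\it has boundary $\Gamma$} if it is defined on a
one-sided neighborhood of $\Sigma$ and extends continuously to $\Sigma$
with the values $\varphi$. We let $\mb n$ point into that neighborhood, and
define $\psi(p,t)$ for $p\in\Sigma$ and small $t>0$ by writing the graph as
\begin{equation}\label{eq:f}
f(p,t)=\Big(p+\frac{t^2}2\mb n(p),\ \varphi(p)+\frac{t^3}3\psi(p,t)\Big).
\end{equation}
\end{Definition}

For $n=2$, non-degeneracy says that $\Gamma$ is a light-like curve with
$\Gamma'$ and $\Gamma''$ linearly independent. In the statements below,
$\Gamma$ is always $C^\infty$, light-like and non-degenerate.

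\medskip\noindent
{\bf Theorem A.} {\it Let $u$ be a space-like function with boundary
$\Gamma$ and bounded mean curvature. Then:
\begin{enumerate}
\item $\kappa>0$, that is, the graph lies on the outer side of the null
curves of $\Gamma$.
\item The limit $\mu(p):=\lim_{t\to0}\psi(p,t)$ exists, is locally H\"older
continuous, and satisfies $\mu^2<\kappa$. Near each point of $\Sigma$ there
is $\gamma>0$ such that
\begin{gather*}
\psi=\mu+O(t^\gamma),\qquad Du=\mb e+t\mu\,\mb n+O(t^{1+\gamma}),\\
1-|Du|^2=(\kappa-\mu^2)t^2+O(t^{2+\gamma}).
\end{gather*}
\item $u$ is locally of class $C^{1,1/2}$ up to $\Sigma$. The exponent
$1/2$ cannot be improved at any point where $\mu\neq0$.
\end{enumerate}}

\medskip
From now on, $\mc H$ denotes a $C^\infty$-function on $\Lo^{n+1}$. We say
that $u$ has mean curvature $\mc H$ if $H(x)=\mc H(x,u(x))$. The main
result is the following.

\medskip\noindent
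{\bf Theorem B.} {\it Let $u$ be a space-like function with boundary
$\Gamma$ and mean curvature $\mc H$. Then:
\begin{enumerate}
\item $\psi$ is of class $C^\infty$ up to $t=0$. The graph is the half
$t\ge0$ of a generalized cuspidal edge of order four, and $p$ is a cuspidal
edge singular point if and only if $\mu(p)\ne0$.
\item The Taylor series of $\psi$ along $t=0$ is determined by $\Gamma$,
$\mc H$ and $\mu$.
\item If $u_1\le u_2$ are two distinct such functions on a connected
domain, then $\mu_1<\mu_2$ at every point.
\end{enumerate}}

\medskip
For $n=2$, the function $\mu$ is, up to sign, the invariant $\mu_0$ of
\cite{FKPUY}. So the degenerate case $\mu_0^2=|\kappa|$ of
\cite[Proposition F]{FKPUY} never occurs here, and \cite[Theorem G]{FKPUY}
applies to every surface in Theorem B. In particular, the Gaussian
curvature tends to $+\infty$ at $\Gamma$, and umbilics do not accumulate
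there.

Theorem B applies to the space-like solutions of the Plateau problem along
any non-degenerate light-like open part of the boundary. By (3), true
cuspidal edges are the rule: in a strictly ordered family of solutions,
$\mu(p)$ vanishes for at most one member. This gives an existence theorem
which needs no analyticity.

\medskip\noindent
{\bf Corollary C.} {\it Let $H\in C^\infty(\R^n)$ and $p\in\Sigma$. Near
$p$, there is a space-like function with boundary $\Gamma$ and mean
curvature $H$ for which $p$ is a cuspidal edge singular point.}

\medskip
By Theorem A, the {\it flux} $Du\cdot\mb n/\sqrt{1-|Du|^2}$ has the
boundary value $\mu/\sqrt{\kappa-\mu^2}$. Balancing the fluxes of two
sheets gives a regularity theorem for two-sided edges. The change of sign
of $\mc H$ reflects the reversal of orientation across an edge.

\medskip\noindent
{\bf Corollary D.} {\it Let $u_1$ and $u_2$ be space-like functions with
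boundary $\Gamma$ and mean curvatures $\mc H$ and $-\mc H$. If their fluxes
add up to zero on $\Sigma$, then near $\Gamma$ the two graphs together form
a $C^\infty$ generalized cuspidal edge of order four.}

\medskip
Maxfaces are real analytic, so one may expect analytic data to produce an
analytic edge. This depends on the dimension.

\medskip\noindent
{\bf Theorem E.} {\it
\begin{enumerate}
\item Let $n=2$. If $\Gamma$ and $\mc H$ in Theorem B are real analytic,
then so is $\psi$ up to $t=0$. Hence the surface continues analytically
across $\Gamma$ to a second sheet, which has mean curvature $-\mc H$.
\item For each $n\ge3$, there is a space-like function with $H=0$ whose
boundary is an open piece of an algebraic $\Gamma$, and for which $\mu$ is
not real analytic.
\end{enumerate}}

\medskip
The closest earlier results known to us concern $n=2$ and real analytic
singular data. They are the singular Bj\"orling formula of Kim and Yang
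\cite{KY}, and the extension of maximal surfaces across fold singularities
(see \cite{F8}), which corresponds to $H=0$ and $\mu\equiv0$. Other
light-like degenerations have been treated by other methods: isolated
singularities in \cite{E,GJM}, and light-like boundary segments in
\cite{AF}. We do not treat points where $\kappa=0$, or points where the
boundary passes from light-like to space-like.

The light rays tangent to $\Gamma$ sweep out a null wave front
(cf.~\cite{AHUY}), and the graph is trapped between its two sheets. We
first show that it keeps a definite relative distance from both. A blow-up
by Lorentz boosts, together with the estimates of \cite{BS}, then shows
that $\psi$ solves a uniformly elliptic equation with respect to an
anisotropic frame. The next steps adapt Krylov's boundary estimate \cite{K}
and the tangential-then-normal scheme used for minimal graphs in hyperbolic
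space (cf.~\cite{L}). Theorem E\,(2) comes from the observation that the
linearized operator is of the type found by Baouendi and Goulaouic
\cite{BG}.

Section 1 derives the equation for $\psi$. Section 2 contains the two a
priori estimates. Theorem A is proved in Section 3, Theorem B and its
corollaries in Section 4, and Theorem E in Section 5. The appendix, which
is independent of the rest, answers a question of \cite{FKPUY}: umbilics
can accumulate at a light-like cuspidal edge singular point.

\section{Preliminaries}

\subsection{The equation for $\psi$}
All arguments are local near a point $p_0\in\Sigma$, and we may assume
$\varphi(p_0)=0$. Flowing a level set of $\varphi$ along $\mb e$, we obtain
coordinates $p=(s,v)=(s,v_1,\dots,v_{n-2})$ centered at $p_0$, with
$s=\varphi$ and $\partial_s=\mb e$. In them the metric of $\Sigma$ is
$ds^2+h_{ab}\,dv_a\,dv_b$. (If $n=2$, omit everything involving $v$.) We
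write $|p|^2:=s^2+|v|^2$.

In the coordinates $x=p+y\mb n(p)$, the Euclidean metric is $dy^2+g$, where
the inverse of $g$ satisfies
\begin{equation}\label{eq:g}
g^{ss}=1-2\kappa y+O(y^2),\qquad g^{sa}=O(y),\qquad g^{ab}=h^{ab}+O(y).
\end{equation}
We put $y=t^2/2$ and use the frame
$$
V_0=T:=t\partial_t,\qquad V_1=E:=t\partial_s,\qquad
V_{a+1}=F_a:=t^2\partial_{v_a}.
$$
It is invariant under translations of $p$ and under the dilations
\begin{equation}\label{eq:dil}
(s,v,t)\mapsto(\rho s,\rho^2v,\rho t).
\end{equation}
Its commutators are constant multiples of $E$ and $F_a$. We write $V\psi$
and $V^2\psi$ for the collections $(V_j\psi)$ and $(V_iV_j\psi)$.

For any $C^2$-function $u$, set
$$
B[u]:=1-|Du|^2,\qquad
A[u]:=B\Delta u-\tfrac12Du\cdot DB=(B\delta_{ij}+u_iu_j)u_{ij}.
$$
Then \eqref{eq:H} reads $A=nHB^{3/2}$. Define
\begin{gather*}
P:=\psi+\tfrac13T\psi,\qquad
W_0:=\kappa-P^2-\tfrac23E\psi-\tfrac19h^{ab}F_a\psi\,F_b\psi,\\
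Z=\sum_jq_jV_j:=PT+E+\tfrac13h^{ab}(F_a\psi)F_b,
\end{gather*}
\begin{equation}\label{eq:E0}
\mc E_0[\psi]:=W_0\big(T^2\psi+3T\psi+h^{ab}F_aF_b\psi\big)
+\sum_{i,j}q_iq_jV_iV_j\psi+3PZ\psi .
\end{equation}

\begin{Lemma}\label{lem:eq}
Let $u=s+t^3\psi/3$, where $t\neq0$ has either sign. Then $B[u]=t^2W$ and
$A[u]=t\,\mc E[\psi]/3$, where
$$
W=W_0+tR_1,\qquad \mc E=\mc E_0+tR_2 .
$$
Here $R_1$ is a polynomial in $(\psi,V\psi)$, and $R_2$ is a polynomial in
$(\psi,V\psi,V^2\psi)$ which is affine in $V^2\psi$. Their coefficients are
smooth in $(p,t)$ across $t=0$.
\end{Lemma}

\begin{proof}
Since $\partial_y=t^{-2}T$, we have
\begin{equation}\label{eq:Du}
u_y=tP,\qquad u_s=1+\tfrac13t^2E\psi,\qquad u_{v_a}=\tfrac13tF_a\psi .
\end{equation}
With \eqref{eq:g}, this gives the formula for $B$. Write $\equiv$ for
equality up to terms of the same form as $tR_2$. Again by \eqref{eq:g} and
\eqref{eq:Du},
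$$
t\Delta u\equiv P+TP+\tfrac13h^{ab}F_aF_b\psi,\qquad
t^{-1}Du\cdot DB\equiv2PW_0+ZW_0 .
$$
Hence $3A/t\equiv W_0(3TP+h^{ab}F_aF_b\psi)-\frac32ZW_0$. Since
$Z\kappa\equiv Zh^{ab}\equiv0$, we have
$-\frac32ZW_0\equiv3PZ\psi+\sum_jq_jZV_j\psi$.
\end{proof}

Thus, for $t>0$, equation \eqref{eq:H} becomes
\begin{equation}\label{eq:main}
\mc E[\psi]=3nt^2HW^{3/2}.
\end{equation}
By \eqref{eq:E0}, we can write
$\mc E_0=\sum a^{ij}V_iV_j\psi+\sum b^jV_j\psi$, where
\begin{equation}\label{eq:ab}
\sum a^{ij}\xi_i\xi_j=W_0\big(\xi_0^2+h^{ab}\xi_{a+1}\xi_{b+1}\big)
+\Big(\sum q_j\xi_j\Big)^2,\qquad b^0=3a^{00}.
\end{equation}
Since $q_1=1$, this form is positive definite when $W_0>0$. Moreover,
regarding $\mc E$ as a function of $(p,t,\psi,V\psi,V^2\psi)$, we have
\begin{equation}\label{eq:jet}
\mc E=0,\quad \frac{\partial\mc E}{\partial(T^2\psi)}=\kappa,\quad
\frac{\partial\mc E}{\partial(T\psi)}=3\kappa
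\qquad\text{whenever }(t,V\psi,V^2\psi)=0 .
\end{equation}

Several barriers will be built from
\begin{equation}\label{eq:zeta}
\zeta:=r_0^2-|p|^2+Kt ,
\end{equation}
where $r_0$ is small and $K$ is large. Note that $T\zeta=T^2\zeta=Kt$. All
other $V_j\zeta$ and $V_iV_j\zeta$ are $O(t)$ and do not depend on $K$.

\subsection{The null wave front}

\begin{Lemma}\label{lem:null}
Let $u$ be a space-like function with boundary $\Gamma$. Then $\kappa>0$.
Moreover, near $p_0$ there is a function $u^+=s+t^3\psi^+/3$ such that
$\psi^+$ is smooth up to $t=0$, $\psi^+(p,0)=\sqrt{\kappa(p)}$, and
$$
|Du^+|=1,\qquad u<u^+\qquad(t>0).
$$
\end{Lemma}

\begin{proof}
On $\Sigma$ we have $D^2y(\mb e,\mb e)=\kappa$. Suppose that $\kappa<0$.
Then $y$ is strictly concave along short chords of an integral curve of
$\mb e$, so their interiors lie in $\{y>0\}$. The increment of $u$ along
such a chord is smaller than the length of the chord. But it equals the
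increment of $\varphi$, which is the length of the arc. This is a
contradiction.

Let $(p',y)$ be the coordinates of $p+r\mb e(p)$. Then $2y=r^2m(p,r)$ with
$m$ smooth and $m(p,0)=\kappa$. So $(p,r)\mapsto(p',t)$, with
$t:=r\sqrt m$, is a local diffeomorphism. For $r\ge0$, set
$u^+(p+r\mb e(p)):=\varphi(p)+r$. This is smooth in $(p',t)$. Since
$\mb e\cdot d(p+r\mb e)=d\varphi+dr$, we have $Du^+=\mb e(p)$. Hence
$$
\partial_tu^+=t\,\mb e(p)\cdot\mb n(p')=t\,\partial_ry
=\sqrt\kappa\,t^2+O(t^3),
$$
which gives the assertions on $\psi^+$. Finally, $u<u^+$ follows by
integrating $|Du|<1$ along the segment from $p$ to $p+r\mb e(p)$.
\end{proof}

\subsection{Results of Bartnik and Simon}
A {\it light segment} of a $1$-Lipschitz function is a segment along which
it has slope one.

\begin{Fact}[\cite{BS}]\label{fact:BS}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain.
\begin{enumerate}
\item {\rm(Lemma 1.2, Theorem 4.1, Corollary 4.2)} Let
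$H\in C^\infty(\overline\Omega)$, and let $u_0\in C(\overline\Omega)$ be
space-like in $\Omega$. Then \eqref{eq:H} has a smooth space-like solution
with the boundary values of $u_0$. It depends monotonically on the boundary
values.
\item {\rm(Lemma 1.3, Theorem 3.2)} Let $u_\infty$ be a uniform limit of
space-like functions whose mean curvatures tend to zero uniformly. Then
each light segment of $u_\infty$ extends in both directions, as a light
segment, until it meets $\partial\Omega$.
\item {\rm(Lemma 2.1)} Let $u$ be space-like with $|H|\le H_0$, and set
$K_R(x_0):=\{x\,;\,|x-x_0|^2-(u(x)-u(x_0))^2<R^2\}$. If
$K_{2R}(x_0)\Subset\Omega$, then
$$
\int_{K_R(x_0)}\big(B^{(1+\alpha)/2}+|D^2u|^2\big)\,dx
\le C\,B(x_0)^{\alpha/2},
$$
where $\alpha=\alpha(n)>0$ and $C=C(n,R,H_0)$.
\end{enumerate}
\end{Fact}

\begin{Lemma}\label{lem:BS}
Let $u_k\to u_\infty$ be as in {\rm(2)}, and let $x_k\to x_\infty\in\Omega$.
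If $x_\infty$ lies on no light segment of $u_\infty$, then
$\limsup|Du_k(x_k)|<1$.
\end{Lemma}

\begin{proof}
Replace $\Omega$ by a small ball centered at $x_\infty$. On its boundary,
$|u_\infty-u_\infty(x_\infty)|$ is less than the radius. So (3) applies to
$u_k$ at $x_k$ with some $R>0$ independent of large $k$. The set $K_R(x_k)$
contains the Euclidean ball of radius $R$ about $x_k$. Suppose that
$|Du_k(x_k)|\to1$ along a subsequence. Then, near $x_\infty$, we have
$D^2u_k\to0$ in $L^2$ and $|Du_k|\to1$ in measure. So $u_\infty$ is affine
with slope one there, a contradiction.
\end{proof}

\section{A priori estimates}

In this section and the next, $u$ is a space-like function with boundary
$\Gamma$ and $|H|\le H_0$.

\subsection{Separation from the null wave front}

\begin{Proposition}\label{prop:pinch}
There is $\delta>0$ such that $|\psi|\le\sqrt{\kappa(p_0)}-\delta$ near
$(p_0,0)$.
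\end{Proposition}

\begin{proof}
Set $\bar\psi:=\psi^+-\eta\zeta$ and $\bar u:=s+t^3\bar\psi/3$. The
function $\mc E[\bar\psi]$ is smooth in $(p,t,\eta)$. It vanishes at $t=0$
by \eqref{eq:jet}, and at $\eta=0$ because $B[u^+]\equiv0$. Hence
$$
\mc E[\bar\psi]=\eta\,t\,m(p,t,\eta)
$$
with $m$ smooth. By \eqref{eq:jet} and the properties of \eqref{eq:zeta},
we have $m(p,0,0)=-4\kappa K+m_0(p)$, where $m_0$ does not depend on $K$.
Fix $K$ so that $m(p,0,0)\le-2$ for $|p|\le2r_0$. Also,
$W[\bar\psi]=O(\eta)$. So there is $t_0\le r_0^2/K$ such that, for all
small $\eta>0$,
\begin{equation}\label{eq:super}
A[\bar u]<-nH_0\,|B[\bar u]|^{3/2}
\qquad\text{on }\mc D:=\{0<t<t_0,\ \zeta>0\}.
\end{equation}

We have $u=\bar u$ on $t=0$, and $u\le u^+=\bar u$ on $\zeta=0$. On the
compact part $t=t_0$ of $\partial\mc D$ we have $u<u^+$, so $u\le\bar u$
there if $\eta$ is small. Suppose that $u-\bar u$ has a positive maximum in
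$\mc D$. At that point $Du=D\bar u$ and $D^2u\le D^2\bar u$. Hence
$$
A[\bar u]\ge A[u]\ge-nH_0B[\bar u]^{3/2},
$$
which contradicts \eqref{eq:super}. Thus $\psi\le\psi^+-\eta\zeta$ on
$\mc D$, and the upper bound follows. The reflection $z\mapsto-z$ preserves
$\kappa$ and changes the sign of $\psi$, so it gives the lower bound.
\end{proof}

\subsection{The gradient estimate}

\begin{Proposition}\label{prop:grad}
There is $C>0$ such that $|V\psi|\le C$ and $W\ge1/C$ near $(p_0,0)$.
\end{Proposition}

\begin{proof}
Let $(p_k,t_k)\to(p_0,0)$. It suffices to bound $|V\psi|$ and $1/W$ along a
subsequence.

{\it Step 1: the blow-up.} Choose Euclidean coordinates $(x_1,x')$,
$x'=(x_2,\dots,x_n)$, centered at $p_k$, with $x_1$-axis $\mb e(p_k)$ and
$x_n$-axis $\mb n(p_k)$. Subtract $\varphi(p_k)$ from $z$, $u$ and $s$. Let
$O_j$ denote terms bounded by $C(|x_1|+|x'|^{1/2})^j$, uniformly in $k$.
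With $\kappa=\kappa(p_k)$, we have
\begin{equation}\label{eq:taylor}
y=x_n+\tfrac12\kappa x_1^2+O_3,\qquad
s=x_1-\kappa x_1x_n-\tfrac13\kappa^2x_1^3+O_4 .
\end{equation}
The first formula is Taylor's. For the second, write
$s=x_1+ax_1^2+x_1\,b\cdot x'+cx_1^3+O_4$. Then
$$
|Ds|^2=1+4ax_1+2b\cdot x'+(4a^2+|b|^2+6c)x_1^2+O_3 .
$$
By \eqref{eq:g}, this equals $1-2\kappa x_n-\kappa^2x_1^2+O_3$. Hence
$a=0$, $b\cdot x'=-\kappa x_n$ and $c=-\kappa^2/3$.

Let $R_k:=t_k^{-1/8}$. By \eqref{eq:taylor}, the convex set
$$
\mc C_k:=\{|x_1|<R_kt_k,\ |x'|<R_kt_k^2,\ x_n>t_k^2/4\}
$$
lies in the domain of $u$ for large $k$. Extend $u|_{\mc C_k}$ to a
$1$-Lipschitz function on $\R^n$, and apply to its graph the map
$$
\sigma=\frac{z+x_1}{2t_k},\qquad
\xi=(\xi_2,\dots,\xi_n)=\frac{x'}{t_k^2},\qquad
\tau=\frac{z-x_1}{t_k^3}.
$$
With the metric $|d\xi|^2-2\,d\sigma\,d\tau$ on the target, this map is a
Lorentz transformation followed by the dilation by $t_k^{-2}$. Entire
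$1$-Lipschitz graphs are exactly the achronal sets which meet every
time-like line. So the image is the graph of an entire $1$-Lipschitz
function $u_k$, with respect to the time coordinate $(\sigma+\tau)/\sqrt2$.

The image $X_k$ of $f(p_k,t_k)$ is bounded, since $\psi$ is, and it has
$\xi_n=1/2$. Passing to a subsequence, we may assume that $X_k\to X_\infty$
and that $u_k\to u_\infty$ locally uniformly. Over any compact subset of
$\{\xi_n>1/4\}$, the graph of $u_k$ comes from $\mc C_k$ for large $k$. So
it is space-like there, with mean curvature at most $t_k^2H_0$ in absolute
value. By \eqref{eq:taylor} and Proposition \ref{prop:pinch}, the graph of
$u_\infty$ satisfies
\begin{equation}\label{eq:trap}
\big|\tau+\kappa\sigma\xi_n+\tfrac13\kappa^2\sigma^3\big|
\le\tfrac13(\sqrt\kappa-\delta)\big(2\xi_n+\kappa\sigma^2\big)^{3/2}
\qquad(\xi_n>1/4),
\end{equation}
where now $\kappa=\kappa(p_0)$.

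{\it Step 2: no light segment passes through $X_\infty$.} Otherwise, by
Fact \ref{fact:BS}\,(2), the graph of $u_\infty$ contains a light-like
half-line from $X_\infty$ on which $\xi_n\ge1/2$. If $\sigma$ is constant
on it, then so is $\xi$, while $\tau$ is unbounded. This contradicts
\eqref{eq:trap}. If $\sigma$ is not constant, then $\xi$ and $\tau$ are
affine functions of $\sigma$. Dividing \eqref{eq:trap} by $|\sigma|^3$ and
letting $|\sigma|\to\infty$, we get
$\kappa^2\le(\sqrt\kappa-\delta)\kappa^{3/2}$, which is false.

{\it Step 3: the bounds.} By Lemma \ref{lem:BS}, the unit normal vectors at
$X_k$ are bounded. Their $\sigma$-, $\xi$- and $\tau$-components are
$$
\frac{1+u_{x_1}}{2\sqrt W},\qquad \frac{D_{x'}u}{t_k\sqrt W},\qquad
\frac{1-u_{x_1}}{t_k^2\sqrt W},
$$
evaluated at $(p_k,t_k)$. Since $t_k^2W\le2(1-u_{x_1})$, the third bound
gives $W\le C$ and then $1-u_{x_1}\le Ct_k^2$. The second gives
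$|D_{x'}u|\le Ct_k$, and the first gives $W\ge1/C$.

At this point, $\partial_s$ and $\partial_{v_a}$ differ by $O(t_k^2)$ from
$\mb e(p_k)$ and from vectors orthogonal to $\mb e(p_k)$, respectively.
Hence $u_s-1=O(t_k^2)$, while $u_y$ and $u_{v_a}$ are $O(t_k)$. By
\eqref{eq:Du}, $V\psi$ is bounded.
\end{proof}

\section{Proof of Theorem A}

For $p'=(s',v')$, set
$$
Q_\rho(p'):=\big\{0<t<\rho,\ \ (s-s')^2/\rho^2+|v-v'|^2/\rho^4<1\big\}.
$$
We call $Q_{2\rho}(p')\cap\{t>\rho/2\}$ a {\it cell of size $\rho$}. After a
translation and a dilation \eqref{eq:dil}, all cells become the same
domain, on which the $V_j$ form a smooth frame. Interior estimates on cells
are always taken in these rescaled coordinates.

The next lemma is a version of Krylov's estimate \cite{K}. It requires no
boundary condition at $t=0$.

\begin{Lemma}\label{lem:K}
Let $L=\sum a^{ij}V_iV_j+\sum b^jV_j$, where $(a^{ij})$ is symmetric with
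eigenvalues in $[1/\Lambda,\Lambda]$, $|b^j|\le\Lambda$, and
$b^0\ge1/\Lambda$. There is $\gamma_0=\gamma_0(n,\Lambda)\in(0,1)$ with the
following property. If $w$ is a bounded $C^2$-function on $Q_{\rho_0}(p')$
and $|Lw|\le Mt^\gamma$ with $0<\gamma\le\gamma_0$, then
$$
\osc_{Q_\rho(p')}w\le C(\sup|w|+M)\rho^\gamma\qquad(0<\rho\le\rho_0),
$$
where $C=C(n,\Lambda,\gamma,\rho_0)$.
\end{Lemma}

\begin{proof}
Let $p'=0$, and first suppose that $w$ is given on $Q_1$. Subtracting a
constant, assume that $\inf w=0$, and set $\omega:=\sup w$. For
$0<\theta\le1/4$, consider
$$
\chi:=1-8|p|^2+t/\theta\qquad\text{on }
\mc D:=\{0<t<\theta,\ |p|<1/2\}.
$$
We have $L\chi\ge t/(\Lambda\theta)-Ct$. Fix $\theta=\theta(n,\Lambda)$ so
that $L\chi\ge0$. Note that $\chi\le2$ on $\mc D$, that $\chi\le0$ on
$|p|=1/2$, and that $\chi\ge1/2$ on $Q_\theta$.

Replacing $w$ by $\omega-w$ if necessary, assume that
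$w(0,\theta)\ge\omega/2$. Apply the Krylov-Safonov Harnack inequality
\cite[Theorems 9.20, 9.22]{GT} on $Q_1\cap\{t>\theta/2\}$. It gives
$\delta=\delta(n,\Lambda)\in(0,1)$ such that $w\ge2\delta\omega-CM$ on
$\{t=\theta,\ |p|\le1/2\}$.

We have $Lt^\gamma\ge\gamma t^\gamma/\Lambda$ and $L\log t=b^0>0$. So, for
$\eta>0$, the function
$$
\tilde w:=w-\delta\omega\chi+CM+\Lambda\gamma^{-1}M(1-t^\gamma)-\eta\log t
$$
satisfies $L\tilde w<0$ on $\mc D$. It is non-negative on the top and the
side of $\mc D$, and tends to $+\infty$ as $t\to0$. Hence $\tilde w\ge0$.
Letting $\eta\to0$, we obtain $w\ge\delta\omega/2-C'M$ on $Q_\theta$.

By the dilations \eqref{eq:dil}, this shows that
$$
\osc_{Q_{\theta\rho}}w\le(1-\delta/2)\osc_{Q_\rho}w+C'M\rho^\gamma
\qquad(0<\rho\le\rho_0).
$$
Choose $\gamma_0$ with $\theta^{\gamma_0}>1-\delta/2$, and iterate.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assertion (1) is contained in Lemma \ref{lem:null}.

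Near $(p_0,0)$, Propositions \ref{prop:pinch} and \ref{prop:grad} show that
$\psi$ and $V\psi$ are bounded and that $W_0$ has a positive lower bound.
Move the second order part of $tR_2$ into the operator \eqref{eq:ab}. Then
\eqref{eq:main} takes the form
$$
L\psi=O(t),
$$
with $L$ as in Lemma \ref{lem:K}. Hence
$\osc_{Q_\rho(p)}\psi\le C\rho^\gamma$, uniformly for $p$ near $p_0$. So
$\mu$ exists, it is H\"older continuous with exponent $\gamma/2$, and
$\psi=\mu+O(t^\gamma)$. Proposition \ref{prop:pinch} gives $\mu^2<\kappa$.

On each cell, $\psi$ has bounded gradient and solves a quasilinear equation
with bounded right-hand side. Its coefficients are smooth, and uniformly
elliptic on a compact set containing the values of $(\psi,V\psi)$. By
\cite[Theorem 13.6]{GT}, the gradient is uniformly H\"older continuous in
the interior of the cell, and so are the coefficients of $L$. The interior
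$W^{2,q}$-estimate \cite[Theorem 9.11]{GT}, with $q=2n$, now gives
\begin{equation}\label{eq:cell}
\|\psi-\psi(p,\rho)\|_{C^{1,1/2}}\le C\rho^\gamma
\end{equation}
on compact parts of the rescaled cell of size $\rho$ at $p$. In particular
$V\psi=O(t^\gamma)$, and (2) follows from \eqref{eq:Du} and Lemma
\ref{lem:eq}.

For (3), set $w:=u-s$, so that $|Dw|\le Ct$. Let $x$ and $\tilde x$ be two
points, and let $t$ be the coordinate of $x$. If $|x-\tilde x|\ge ct^2$,
then $|Dw(x)|+|Dw(\tilde x)|\le C|x-\tilde x|^{1/2}$. Otherwise, for small
$c$, both points lie well inside one cell, at rescaled distance at most
$C|x-\tilde x|/t^2$. Then \eqref{eq:Du} and \eqref{eq:cell} give
$$
|Dw(x)-Dw(\tilde x)|\le Ct\big(|x-\tilde x|/t^2\big)^{1/2}
=C|x-\tilde x|^{1/2}.
$$
The exponent is optimal where $\mu\ne0$, because
$u_y=(\mu+o(1))\sqrt{2y}$.
\end{proof}

\section{Proof of Theorem B and Corollaries C, D}

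\subsection{Regularity up to the edge}
Consider functions which are smooth for small $t>0$. Such a function $w$
belongs to $\mc Y$ if, near each point of $t=0$, there is $\gamma>0$ such
that $w$ and all its iterated $V$-derivatives are $O(t^\gamma)$. It belongs
to $\mc X$ if it is locally bounded up to $t=0$ and $V_jw\in\mc Y$ for all
$j$. Members of $\mc X$ extend continuously to $t=0$, since
$Tw=O(t^\gamma)$.

When $H=\mc H(x,u)$, we can write \eqref{eq:main} as
\begin{equation}\label{eq:F}
\mc F:=\mc E_0[\psi]+tR(p,t,\psi,V\psi,V^2\psi)=0 .
\end{equation}
Here $R$ is affine in $V^2\psi$ and smooth near the set where $t=0$ and
$W_0>0$. In particular, $\mc F$ satisfies \eqref{eq:jet} for
$\psi^2<\kappa$.

Suppose that $\psi\in\mc X$ solves such an equation and that
$\mu^2<\kappa$. Let
$$
\mc L=L+c=\sum a^{ij}V_iV_j+\sum b^jV_j+c
$$
be the linearization of $\mc F$ at $\psi$. Its coefficients lie in $\mc X$.
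By \eqref{eq:ab} and \eqref{eq:jet}, it is uniformly elliptic in the frame
$(V_j)$ near each boundary point, and
\begin{equation}\label{eq:lin}
a^{00}-\kappa,\quad b^0-3\kappa,\quad c\ \in\mc Y .
\end{equation}
So $\mc Lt^{-\nu}=(\nu(\nu-3)\kappa+o(1))\,t^{-\nu}$, which is negative for
$0<\nu<3$. Thus $\mc L$ has a positive supersolution and satisfies the
maximum principle for small $t$. A tangential derivative costs at most a
factor $t^{-2}$, and the next lemma removes this loss because $2<3$.

\begin{Lemma}\label{lem:rem}
If $w=O(t^{-2})$ locally and $\mc Lw\in\mc Y$, then $w\in\mc X$.
\end{Lemma}

\begin{proof}
We work on $\mc D:=\{|p|<r_0,\ 0<t<t_0\}$, centered at an arbitrary
boundary point. There $\zeta\ge Kt$. Let $\gamma$ be an exponent for
$\mc Lw$ and for the functions in \eqref{eq:lin}. With $o(1)$ referring to
$t\to0$, we have
$$
L\zeta=Kt\big(4\kappa+o(1)+O(K^{-1})\big),\qquad
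\sum a^{ij}V_i\zeta\,V_j\zeta=K^2t^2\big(\kappa+o(1)+O(K^{-1})\big).
$$
Hence, for large $K$ and small $t_0$,
$$
L\zeta^{-2}=-2\zeta^{-3}L\zeta+6\zeta^{-4}\sum a^{ij}V_i\zeta\,V_j\zeta
\le-\kappa Kt\,\zeta^{-3}.
$$

Fix $0<\nu<\gamma$ and set $\chi:=\zeta^{-2}(1-t^\nu)$. We have
$L(1-t^\nu)\le-2\kappa\nu t^\nu$. The cross term in $L\chi$ is
$O(t^\nu Kt\zeta^{-3})$, and $c\chi=O(t^\gamma\zeta^{-2})$. So, after
decreasing $t_0$,
$$
\mc L\chi\le-\kappa\nu\,t^\nu\zeta^{-2},\qquad \mc Lt^{-5/2}<0
\qquad\text{on }\mc D .
$$
On the side $|p|=r_0$, we have $\chi\ge\frac12(Kt)^{-2}$. Therefore there
is $C$ such that, for every $\eta>0$, the functions
$C\chi+\eta t^{-5/2}\pm w$ are supersolutions which are non-negative on the
top, on the side, and near the bottom of $\mc D$. It follows that
$|w|\le C\chi$. So $w$ is bounded near the center.

Schauder estimates on cells now show that all $V$-derivatives of $w$ are
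bounded. Hence $Lw=\mc Lw-cw\in\mc Y$. By Lemma \ref{lem:K}, the
oscillation of $w$ on cells of size $\rho$ is $O(\rho^{\gamma'})$ for some
$\gamma'>0$. Since $L$ annihilates constants, Schauder estimates for
$w-w(p,\rho)$ give $V_jw\in\mc Y$.
\end{proof}

\begin{Proposition}\label{prop:smooth}
Let $\psi\in\mc X$ solve an equation of the form \eqref{eq:F}, with
$\mu^2<\kappa$. Then $\psi$ is of class $C^\infty$ up to $t=0$, and its
Taylor series along $t=0$ is determined by the equation and $\mu$.
\end{Proposition}

\begin{proof}
Let $\partial^\beta$ denote derivatives in $(s,v)$. They commute with the
$V_j$. We show by induction that $\partial^\beta\psi\in\mc X$ for all
$\beta$.

Suppose that this holds for $|\beta|\le k$, and let $|\beta|=k+1$. Then
$\partial^\beta\psi=O(t^{-2})$. Differentiating \eqref{eq:F}, we express
$\mc L\partial^\beta\psi$ as a sum of terms. Each is a partial derivative
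of $\mc F$, multiplied by factors of the form $\partial^{\beta'}\psi$,
$V\partial^{\beta'}\psi$ or $V^2\partial^{\beta'}\psi$ with
$|\beta'|\le k$. If a factor of the second or third kind occurs, the term
lies in $\mc Y$. Otherwise $\mc F$ is differentiated only in $(p,\psi)$.
Such a derivative vanishes when $(t,V\psi,V^2\psi)=0$, by \eqref{eq:jet},
so the term again lies in $\mc Y$. By Lemma \ref{lem:rem},
$\partial^\beta\psi\in\mc X$.

Next substitute $E=t\partial_s$ and $F_a=t^2\partial_{v_a}$ in
\eqref{eq:F}. By \eqref{eq:E0}, the part without a factor $t$ is
$\kappa(T^2\psi+3T\psi)$. Since $\mc F$ is affine in $T^2\psi$, we obtain
\begin{equation}\label{eq:ode}
T^2\psi+3T\psi=t\,G(p,t,\psi,T\psi,\partial\psi,\partial T\psi,
\partial^2\psi)
\end{equation}
for small $t$, with $G$ smooth. Write $G(p,t)$ for its value along $\psi$.
Since $T\psi$ is bounded, integration gives
$$
\psi_t(p,t)=\int_0^1\lambda^3G(p,\lambda t)\,d\lambda,\qquad
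(T\psi)_t=G-3\psi_t .
$$
Let $\mc C^k$ be the class of functions whose derivatives
$\partial_t^j\partial^\beta$, for $j\le k$ and all $\beta$, are continuous
up to $t=0$. By the first part, $\psi,T\psi\in\mc C^0$. If
$\psi,T\psi\in\mc C^k$, then $G\in\mc C^k$, and the two formulas give
$\psi,T\psi\in\mc C^{k+1}$. So $\psi$ is smooth.

Finally, if $\psi\sim\sum\psi_k(p)t^k$, then \eqref{eq:ode} expresses
$k(k+3)\psi_k$ in terms of $\psi_0=\mu,\dots,\psi_{k-1}$ and their
derivatives.
\end{proof}

\subsection{Proofs of the statements}

\begin{proof}[Proof of Theorem B]
The function $u$ is smooth for $t>0$ by interior regularity. By
\eqref{eq:cell} and Schauder estimates on cells, $\psi\in\mc X$. So
Proposition \ref{prop:smooth} gives the smoothness of $\psi$ and assertion
(2).

Extend $\psi$ smoothly to $t<0$. Then \eqref{eq:f} is a generalized
cuspidal edge with $f_{tt}(p,0)=(\mb n,0)$. The determinant of its first
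fundamental form is a positive multiple of $t^2B=t^4W$. Since
$W=\kappa-\mu^2>0$ at $t=0$, the order is four.

In the coordinates $(p,2y,z-\varphi(p))$ of the target, $f$ is
$(p,t^2,t^3\psi/3)$. By Whitney's theorem on even functions,
$t^3\psi/3=a(p,t^2)+t^3b(p,t^2)$ with $a,b$ smooth and $b(p,0)=\mu/3$. If
$\mu(p)\ne0$, a change of the last coordinate gives $(p,t^2,t^3)$. If
$\mu(p)=0$, the $t$-derivatives of $f$ and of the normal vector $(Du,1)$
both vanish at $(p,0)$. Then $f$ is not a wave front there, so $p$ is not a
cuspidal edge singular point. This proves (1).

In the situation of (3), the strong maximum principle gives
$w:=\psi_2-\psi_1>0$ for $t>0$. For small $t$ we have $\mc Lw=0$, where
$\mc L$ is now the average of the linearizations of $\mc F$ along the
segment from $\psi_1$ to $\psi_2$. Both functions are smooth up to $t=0$,
and the condition $\mu^2<\kappa$ is convex. So $\mc L$ is uniformly
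elliptic, and the three functions in \eqref{eq:lin} are $O(t)$. Hence, for
large $K$ and small $t_0$,
$$
\mc L\zeta>0,\qquad \mc Lt^{-5/2}<0
\qquad\text{on }\{0<t<t_0,\ \zeta>0\}.
$$
Choose $\eta>0$ with $w\ge\eta\zeta$ on $t=t_0$. The maximum principle
gives $w-\eta\zeta+\epsilon t^{-5/2}\ge0$ for every $\epsilon>0$. Thus
$\mu_2(p_0)-\mu_1(p_0)\ge\eta r_0^2>0$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Center the coordinates at the given point $p_0$, and choose $\mb n$ so that
$\kappa>0$. By \eqref{eq:g}, the function $s$ is space-like on
$\Omega:=\{|p|<r_0,\ 0<t<t_0\}$ for small $r_0$ and $t_0$. Let
$\chi(t)\ge0$ be smooth, zero for $t\le t_0/2$, and positive at $t_0$. For
small $|\lambda|$, the function $s+\lambda\chi$ is also space-like. Fact
\ref{fact:BS}\,(1) gives an ordered family of distinct solutions
$u_\lambda$ with these boundary values. By Theorem B\,(3),
$\mu_\lambda(p_0)$ is strictly increasing in $\lambda$. So it vanishes for
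at most one $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary D]
By Theorem A\,(1), both graphs lie over the same side of $\Sigma$. The
condition on the fluxes means that $\mu_2=-\mu_1$. Define
$\psi(p,t):=\psi_1(p,t)$ for $t\ge0$, and $\psi(p,t):=-\psi_2(p,-t)$ for
$t\le0$. Then \eqref{eq:f} parametrizes both graphs. For $t<0$, we have
$$
A=-n\mc H\,|t|^3W^{3/2}=n\mc H\,t^3W^{3/2}.
$$
So, by Lemma \ref{lem:eq}, $\psi$ satisfies the same equation \eqref{eq:F}
on both sides of $t=0$. It is smooth up to $t=0$ from either side, with the
same boundary value. By the recursion from \eqref{eq:ode}, the two Taylor
series agree. Hence $\psi$ is smooth.
\end{proof}

\section{Proof of Theorem E}

\subsection{Surfaces}
We use Morrey's theorem \cite[Section 6.8]{M}: a smooth solution of a real
analytic nonlinear system, with real analytic boundary conditions on a flat
boundary, is real analytic up to any boundary point at which the
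linearization is elliptic in the sense of Douglis and Nirenberg and
satisfies the complementing condition.

\begin{proof}[Proof of Theorem E\,{\rm(1)}]
By Theorem B, the first fundamental form of $f$ is $t^2$ times a tensor
which is smooth up to $t=0$. At $t=0$ this tensor is
$$
\kappa\,ds^2-2\mu\,ds\,dt+dt^2,
$$
which is positive definite. So there is a conformal coordinate
$\omega=\omega_1+i\omega_2$, smooth up to the boundary, in which the
surface is given by $\omega_2\ge0$.

Let $N=(N^1,N^2,N^3):=(Du,1)/\sqrt B$, and let
$$
G:=\frac{N^1+iN^2}{1+N^3}=\frac{u_{x_1}+iu_{x_2}}{1+t\sqrt W}
$$
be its stereographic projection. Then $G$ is smooth up to the boundary,
where it equals $\mb e\in S^1\subset\mathbb C$. The differential of the
stereographic projection at $N$ is
$$
X\mapsto\tfrac12(1-|G|^2)(X^1+iX^2-GX^3).
$$
It is conformal, so it annihilates one of $f_\omega$ and $f_{\bar\omega}$.
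Replacing $\omega$ by $-\bar\omega$ if necessary, we may assume that it
annihilates $f_\omega$. Since $N_{\bar\omega}-Hf_{\bar\omega}$ is a
multiple of $f_\omega$, we obtain the Kenmotsu-type system
\begin{gather*}
f_{\omega_1\omega_1}+f_{\omega_2\omega_2}
=\pm2\mc H(f)\,f_{\omega_1}\times_Lf_{\omega_2},\\
G_{\bar\omega}=\tfrac12\mc H(f)(1-|G|^2)
\big(f^1_{\bar\omega}+if^2_{\bar\omega}-Gf^3_{\bar\omega}\big),
\end{gather*}
where $\times_L$ is the Lorentzian vector product and the sign is constant.

Since $\kappa\ne0$, the angle $\arg\mb e$ is a real analytic parameter of
$\Gamma$. In terms of it, the boundary conditions are
$$
|G|^2=1,\qquad f=\Gamma(\arg G)\qquad(\omega_2=0).
$$
Give all unknowns the weight $2$, the two equations the weights $0$ and
$-1$, and the boundary conditions the weight $-2$. At a boundary point the
factor $1-|G|^2$ vanishes. So the principal part of the linearization is
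$$
\Delta\dot f=0,\quad \dot G_{\bar\omega}=0;\qquad
\operatorname{Re}(\bar G\dot G)=0,\quad
\dot f=\Gamma'\operatorname{Im}(\bar G\dot G)\quad(\omega_2=0).
$$
This is the Schwarz problem for $\dot G$, followed by the Dirichlet problem
for $\dot f$. Hence it is elliptic and satisfies the complementing
condition. By Morrey's theorem, $f$ is real analytic in $\omega$ up to the
boundary.

The analytic function $y\circ f=t^2/2$ is $\omega_2^2$ times a positive
function. So $(s,t)$ are analytic coordinates, and $\psi=3(z-s)/t^3$ is
analytic. Its continuation solves \eqref{eq:F} for $t<0$. As in the proof
of Corollary D, this says that the second sheet has mean curvature
$-\mc H$.
\end{proof}

\subsection{Higher dimensions}
Let $n\ge3$, and write the metric of $\Lo^{n+1}$ as
$|d\xi|^2-2\,d\sigma\,d\tau$. Introduce polynomial coordinates
$(s,v,\hat y,\hat w)$ by
$$
\sigma=s,\qquad \xi=\big(v,\ \hat y-s^2/2\big),\qquad
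\tau=s^3/6-s\hat y+\hat w .
$$
The metric becomes $|dv|^2+d\hat y^2+2\hat y\,ds^2-2\,ds\,d\hat w$. The
algebraic submanifold $\Gamma_0:=\{\hat y=\hat w=0\}$ is the product of a
null cubic and $\R^{n-2}$. It is light-like and non-degenerate.

A hypersurface $\hat w=w(s,v,\hat y)$ has volume element $\sqrt{\hat B}$,
where
$$
\hat B:=2\hat y-2w_s-w_{\hat y}^2-|w_v|^2 .
$$
So it is space-like and maximal if and only if $\hat B>0$ and
$$
\hat B\,(w_{\hat y\hat y}+\Delta_vw)
-\tfrac12\big(\partial_s+w_{\hat y}\partial_{\hat y}
+w_v\cdot\partial_v\big)\hat B=0 .
$$
Put $\hat y=t^2/2$ and $w=t^3\psi/3$. The computation in Lemma \ref{lem:eq}
now has no remainder terms. The two conditions become $W_0>0$ and
$\mc E_0[\psi]=0$, with $\kappa=1$ and $h^{ab}=\delta^{ab}$. The
linearization of $\mc E_0$ at $\psi=0$ is
$$
L_0=T^2+3T+E^2+\sum_aF_a^2
=t^2\Big(\partial_t^2+\frac4t\partial_t+\partial_s^2+t^2\Delta_v\Big).
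$$
As in \cite{BG}, it annihilates a function which is smooth but not
analytic at $t=0$, namely
\begin{equation}\label{eq:BG}
\psi_*:=\sum_{k=1}^\infty e^{-\sqrt{5k}\,s-kt^2/2}\cos kv_1\qquad(s>0).
\end{equation}

To pass to the nonlinear equation, we work on $\mathbb T\times(0,1]$, where
$\mathbb T:=(\R/2\pi\mathbb Z)^{n-1}$. Let $\hat C^{k,1/2}$ be the H\"older
spaces of complex-valued functions for the metric in which $(V_j)$ is
orthonormal. Let $\gamma$ be the exponent $\gamma_0$ of Lemma \ref{lem:K}
for $L_0$, and set
$$
Y:=t^\gamma\hat C^{0,1/2},\qquad
X:=\{w\in\hat C^{2,1/2}\,;\,V_jw\in t^\gamma\hat C^{1,1/2}\text{ for all }j\},
$$
with their natural norms. The trace at $t=0$ is a bounded map from $X$ to
$C(\mathbb T)$.

\begin{Lemma}\label{lem:iso}
The map $w\mapsto(L_0w,w|_{t=1})$ is an isomorphism from $X$ onto
$Y\times C^{2,1/2}(\mathbb T)$.
\end{Lemma}

\begin{proof}
It suffices to consider real functions. Injectivity follows from the
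maximum principle, by comparison with $\mp\eta\log t$ and letting
$\eta\to0$.

For surjectivity, solve the Dirichlet problem on $\{\eta<t<1\}$ with the
value $0$ on $t=\eta$. Since $L_0(2-t^\gamma)\le-3\gamma t^\gamma$, the
solutions are bounded by a fixed multiple of $2-t^\gamma$. By Schauder
estimates, a subsequence converges as $\eta\to0$ to a solution
$w\in\hat C^{2,1/2}$. Lemma \ref{lem:K} and Schauder estimates for
$w-w(p,\rho)$ on cells show that $w\in X$.
\end{proof}

\begin{proof}[Proof of Theorem E\,{\rm(2)}]
Let $\chi(s)$ be a smooth function supported in $(1,4)$ and equal to $1$ on
$[2,3]$. Then $\chi\psi_*$, extended periodically, belongs to $X$. Each
monomial of $\mc E_0$ contains a derivative of $\psi$, so
$\mc E_0:X\to Y$ is a continuous polynomial map. By Lemma \ref{lem:iso} and
the implicit function theorem, the problem
$$
\mc E_0[\psi_\epsilon]=\epsilon L_0(\chi\psi_*),\qquad
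\psi_\epsilon|_{t=1}=\epsilon\chi\psi_*|_{t=1}
$$
has a solution $\psi_\epsilon=\epsilon\chi\psi_*+O(\epsilon^2)\in X$. It is
bounded and holomorphic in $\epsilon$ on a disc $|\epsilon|<\epsilon_0$,
and real for real $\epsilon$. We take $\epsilon_0$ so small that
$W_0\ge1/2$ for real $\epsilon$. Then $\psi_\epsilon$ defines a space-like
maximal hypersurface over $2<s<3$. There $\psi_\epsilon\in\mc X$ by
Schauder estimates, so it is smooth up to $t=0$ by Proposition
\ref{prop:smooth}.

Let $m_\epsilon(v_1)$ be the value of $\psi_\epsilon$ at $t=0$, $s=5/2$ and
$v=(v_1,0,\dots,0)$. The Fourier coefficients
$$
c_k(\epsilon):=\frac1\pi\int_0^{2\pi}m_\epsilon(v_1)\cos kv_1\,dv_1
$$
are holomorphic and uniformly bounded on the disc. By \eqref{eq:BG},
\begin{equation}\label{eq:ck}
c_k'(0)=e^{-5\sqrt{5k}/2}.
\end{equation}
Suppose that $m_\epsilon$ is real analytic for all $\epsilon$ in
$I:=[\epsilon_0/3,\epsilon_0/2]$. Then $I$ is the union over $j\ge1$ of the
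closed sets
$$
\{\epsilon\in I\,;\,|c_k(\epsilon)|\le je^{-k/j}\text{ for all }k\}.
$$
By Baire's theorem, one of them contains a closed interval $I'$ of positive
length. Apply the two-constants theorem to $c_k$ on the disc slit along
$I'$. It gives $C,\delta>0$, independent of $k$, such that
$|c_k|\le Ce^{-\delta k}$ on $|\epsilon|=\epsilon_0/4$. By Cauchy's
estimate, this contradicts \eqref{eq:ck}. So, for some real $\epsilon$, the
function $\psi_\epsilon|_{t=0}$ fails to be analytic at some point $p_0$
with $s=5/2$.

It remains to compare with the normalization \eqref{eq:f}. Along
$\Gamma_0$, the kernel of $d\hat w$ is the light-like hyperplane orthogonal
to the null direction. It is spanned by $T\Gamma_0$ and
$\partial_{\hat y}$, and the projection to $\R^n$ is injective on it. So
the parametrization by $(s,v,t)$ projects to a fold map. Hence, near $p_0$,
our hypersurface is a space-like graph with boundary $\Gamma_0$.

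The same hyperplane contains $(\mb n,0)$. Therefore, in terms of $y$ and
$w:=z-\varphi(p)$,
$$
\hat y=a(p)\,y+O(|w|+y^2),\qquad \hat w=b(p)\,w+O(y^2+w^2),
$$
where $a>0$ and $b\neq0$ are real analytic. It follows that
$\psi_\epsilon|_{t=0}=a^{-3/2}b\,\mu$. So $\mu$ is not real analytic at
$p_0$.
\end{proof}

\appendix
\section{Umbilics near a light-like cuspidal edge singular point}

It is asked in \cite{FKPUY} whether space-like or time-like umbilics can
accumulate at a light-like cuspidal edge singular point in $\Lo^3$. As
noted in the introduction, this does not happen on the surfaces of Theorem
B. In general it does.

\begin{Proposition}
There is a polynomial cuspidal edge in $\Lo^3$ with a light-like singular
point which is a limit both of space-like and of time-like umbilics.
\end{Proposition}

\begin{proof}
In the coordinates $(\sigma,\xi,\tau)$ with metric
$d\xi^2-2\,d\sigma\,d\tau$, set
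$$
f(s,r):=\Big(s,\ \frac{r^2}2-sr,\ \frac{s^2}2+\frac{sr^2}2-\frac{r^3}3\Big).
$$
With $t:=r-s$, we have $2\xi+\sigma^2=t^2$ and
$\tau=s^2/2+s^3/6-st^2/2-t^3/3$. So a polynomial change of coordinates of
the target turns $f$ into $(s,t^2,t^3)$.

The vector $\nu:=(1,-r,r^2/2-s)$ is normal to $f$, and
$\langle\nu,\nu\rangle=2s$. Hence the singular point $(0,0)$ is light-like.
The first fundamental form, and the second one with respect to $\nu$, are
$$
-2s\,ds^2+(r-s)^2dr^2,\qquad -ds^2+(r-s)\,dr^2 .
$$
They are proportional along $r=3s$, $s\ne0$. These regular points are
therefore umbilics, space-like for $s<0$ and time-like for $s>0$.
\end{proof}

\end{document}
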